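\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\paa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Frobenius manifolds and variations of arbitrary weight]
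{Frobenius manifolds and canonical F-manifolds for variations of Hodge
structures of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a variation of Hodge structures of Calabi--Yau type and weight $w$
whose Higgs field generates the first $r$ Hodge bundles after the top one.
For $w\leq 2r+3$ we attach to it Frobenius manifolds with a canonical
underlying F-manifold. For $w\leq 3r+2$ this is possible if and only if a
linear condition on the Higgs field holds, and for $w=3r+3$ we classify all
the Frobenius manifolds. These bounds are optimal for every $r$. For each
$w\geq 3r+4$ the existence problem contains every linear system of partial
differential equations and is undecidable.
\end{abstract}

\maketitle

\section*{Introduction}

The $B$-side of mirror symmetry starts from a variation of Hodge structures of
Calabi--Yau type on a base $B$. One wants to enlarge $B$ to a Frobenius
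manifold whose tangent spaces are the full fibers of the variation. Hertling,
Hoevenaars and Posthuma \cite[Theorem 2.2]{HHP} settle this in weight $3$. Each
opposite filtration, together with a generator of the top Hodge space, gives a
Frobenius manifold, and the underlying F-manifold is the same for all these
choices. This paper determines how far their theorem extends to higher weight.

Two other cases are known. Hertling and Manin \cite[Theorem 5.5]{HM} prove
existence and uniqueness in any weight if the Higgs field generates \emph{all}
Hodge bundles from the top one, and their universal unfolding
\cite[Theorem 2.5]{HM} involves no opposite filtration. For quantum cohomology
the uniqueness goes back to Kontsevich and Manin \cite{KM} and the existence to
Kresch \cite{Kr}. Reichelt \cite{Re} gives a logarithmic version. Secondly,
Fernandez and Pearlstein \cite[\S5]{FP}, following Cattani and Fernandez
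\cite{CF}, treat weights up to $5$ near a maximally unipotent boundary point.
For abstract variations of weight $w\geq 6$ we know of no earlier general
existence theorem without full generation. The construction of Barannikov and
Kontsevich \cite{BK} needs no generation, but its input is a Calabi--Yau
manifold.

We assume generation only in the degrees $\leq r$. The case $r=1$ is the
CY-condition of \cite{HHP}, and $r=w$ is the hypothesis of \cite{HM}. Call a
variation \emph{faithful} if every polynomial in the Higgs field which kills the
top Hodge bundle kills all Hodge bundles. The pairs $(w,r)$ then fall into four
ranges.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
range & existence & uniqueness\\ \hline
$w\leq 2r+3$ & always & yes\\
$2r+4\leq w\leq 3r+2$ & if and only if faithful & yes\\
$w=3r+3$ & explicit linear criterion & up to a cubic form\\
$w\geq 3r+4$ & undecidable & fails in general
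\end{tabular}
\end{center}
In the first two ranges the F-manifold is canonical, and it exists globally over
any base. Thus generation up to degree $\lfloor w/2\rfloor-1$ gives the full
conclusion, and for faithful variations degree $\lfloor w/3\rfloor$ is enough.
Neither number can be lowered in any weight $w\geq6$, even for polarized
variations.

One would like to have the theorem in all weights with no added hypothesis. That
statement is true exactly for $w\leq5$. One would next ask for an effective
necessary and sufficient condition in all weights. The last row of the table
shows that there is none.

\section*{Outline}

Section \ref{s1} fixes the setting. Section \ref{s2} states the main theorem
and solves the associativity equations order by order. Section \ref{s3} removes
the dependence on choices. Section \ref{s4} shows that the bounds $2r+3$ and
$3r+2$ are optimal, and section \ref{s5} treats the range $w\geq 3r+4$. Apart
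from standard facts, the only result used without proof is the unsolvability of
Hilbert's tenth problem, in corollary \ref{cor:undec}.

\section{Definitions and conventions}\label{s1}

\subsection{Variations}
Let $(B,0)$ be a germ of a complex manifold of dimension $n$, and let
$\OO=\OO_{B,0}$. Representatives are contractible and are shrunk freely. A
\emph{variation} $\V=(\VV,\nabla,S,F^\bullet)$ of weight $w\geq3$ will mean a
variation of Hodge like filtrations with pairing and CY-condition in the sense
of \cite{HHP}. So $(\VV,\nabla)$ is a flat holomorphic bundle on $B$, the pairing
$S$ is flat, nondegenerate and $(-1)^w$-symmetric, and
$\VV=F^0\supset\dots\supset F^{w+1}=0$ are subbundles with
\[
\nabla F^p\subset F^{p-1}\otimes\Omega^1_B,\qquad S(F^p,F^{w+1-p})=0 .
\]
Let $\HH^p$ be the $\OO$-module of germs of sections of $F^{w-p}/F^{w-p+1}$. Its
elements have \emph{degree} $p$. The connection induces a Higgs field $C$ of
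degree one on $\HH=\bigoplus_{p=0}^w\HH^p$. The CY-condition says that
$\rank\HH^0=1$, and that for a generator $e$ of $\HH^0$ the map $X\mapsto C_Xe$ is
an isomorphism from the germs of vector fields to $\HH^1$.

Given coordinates $t_i$ on $B$, put $C_i=C_{\paa/\paa t_i}$. These operators
commute. For $P\in\OO[\xi]=\OO[\xi_1,\dots,\xi_n]$ write
\[
P(C)=P(C_1,\dots,C_n),\qquad \bar P=P(C)e\in\HH .
\]

\begin{definition}
The variation is \emph{$r$-generated} if every element of $\HH^p$ with $p\leq r$
has the form $\bar P$. It is \emph{faithful} if $\bar P=0$ implies $P(C)=0$.
\end{definition}

Neither notion depends on $e$ or on the coordinates. By Nakayama's lemma,
$r$-generation can be tested in the fiber at $0$. Every variation is
$1$-generated.

\subsection{Opposite filtrations}
An \emph{opposite filtration} is a flat increasing filtration $U_\bullet$ with
$\VV=F^p\oplus U_{p-1}$ and $S(U_p,U_{w-1-p})=0$ for all $p$. Fix one, and fix
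$\lambda\in F^w_0-\{0\}$. We recall the following from \cite[\S1.2]{HHP}. The
splitting $\VV=\bigoplus F^p\cap U_p$ identifies the germs of sections of $\VV$
with $\HH$, and $\nabla-C$ is a flat connection which preserves degrees. Let
$H=\bigoplus H^p$ be its space of flat sections. Then $\HH=\OO\otimes H$ and
$\VV_0=H$. The form
\begin{equation}\label{eq:g}
g(a,b)=(-1)^{w-p}S(a,b),\qquad a\in H^p,\ b\in H,
\end{equation}
is constant, symmetric and nondegenerate, and it pairs $H^p$ with $H^{w-p}$. The
$C_i$ are selfadjoint for $g$, and $\paa_iC_j=\paa_jC_i$.

From now on $e\in H^0$ is the section with $e(0)=\lambda$. The closed form $Ce$
is the differential of a map $t:(B,0)\to(H^1,0)$. By the CY-condition this map is
an isomorphism, and we use it to view $B$ as an open subset of $H^1$.

Choose a basis $e_\alpha\in H^{p_\alpha}$ of $H$ with $e_0=e$. The linear
coordinates $x_\alpha$ are also called $t_i$ if the degree is $1$, and $s_a$ if it
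is at least $2$. Then $C_ie=e_i$. We give $x_\alpha$ the \emph{weight}
$p_\alpha-1$.

\subsection{Frobenius extensions}
Put $M=H^0\times B\times H^{\geq2}\subset H$ and
$E=\sum_\alpha(1-p_\alpha)x_\alpha\paa_\alpha$. Elements of $H$ are regarded as
constant vector fields, and $B$ as the submanifold $\{x_0=0,\ s=0\}$.

\begin{definition}
A \emph{Frobenius extension} of $(\V,U_\bullet,\lambda)$ is a multiplication
$\circ$ on $TM$ such that $(M,\circ,e,E,g)$ is a Frobenius manifold and
$e_i\circ=C_i$ along $B$.
\end{definition}

These are the Frobenius manifolds considered in \cite[Theorem 2.2]{HHP} and
\cite[Theorem 5.5]{HM}, written in flat coordinates. Explicitly, $\circ$ is
associative and $g(x\circ y,v)=\paa_x\paa_y\paa_v\Phi$ for $x,y,v\in H$, where
\begin{equation}\label{eq:Phi}
\Phi=\tfrac12x_0^2\,g(e,x')+\tfrac12x_0\,g(x',x')+\Psi(t,s),
\qquad x'=\textstyle\sum_{\alpha\neq0}x_\alpha e_\alpha ,
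\end{equation}
and $\Psi$ is homogeneous of weight $w-3$. The $s_a$ have positive weights, so
$\Psi\in\OO[s]$. Hence it makes no difference whether we work on $M$ or on its germ
at $0$. The function $g(e_\alpha\circ e_\beta,e_\gamma)$ has weight
$w-p_\alpha-p_\beta-p_\gamma$, and it vanishes if this number is negative. The
underlying \emph{F-manifold} is $(M,\circ,e,E)$.

A \emph{compatible algebra} is an $\OO$-bilinear, graded, commutative and
associative multiplication on $\HH$ with unit $e$ such that
$g(x\circ y,v)=g(x,y\circ v)$ and $e_i\circ=C_i$. Every Frobenius extension
restricts along $B$ to a compatible algebra.

\section{Frobenius manifolds from variations of weight $w$}\label{s2}

\begin{theorem}\label{thm:main}
Let $\V$ be an $r$-generated variation of weight $w$, where $r\geq1$. Choose an
opposite filtration $U_\bullet$ and $\lambda\in F^w_0-\{0\}$.
\begin{itemize}
\item[(a)] If $w\leq2r+3$, there is exactly one Frobenius extension.
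\item[(b)] If $w\leq3r+2$, there is at most one Frobenius extension. It exists if
and only if $\V$ is faithful.
\item[(c)] Let $w=3r+3$. If $\V$ is not faithful, there is no Frobenius extension.
If $\V$ is faithful, the Frobenius extensions correspond bijectively to the
symmetric $\OO$-trilinear forms $\kappa$ on $\HH^{r+1}$ with
\begin{equation}\label{eq:kappa}
\kappa(\bar P,y,v)=g(P(C)y,v)\quad\text{for all $P$ homogeneous of degree }r+1 .
\end{equation}
If moreover $\mathcal Q=\HH^{r+1}/\{\bar P\mid \deg P=r+1\}$ is free, they form a
nonempty affine space over the module of cubic forms on $\mathcal Q$.
\item[(d)] For all $w$ and $r$, the sets of Frobenius extensions for the various
$(U_\bullet,\lambda)$ are in canonical bijection, and corresponding extensions have
canonically isomorphic F-manifolds. In particular the F-manifold in {\rm(a)} and
{\rm(b)} depends only on $\V$.
\end{itemize}
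\end{theorem}

The module $\mathcal Q$ is free if the base point lies outside a proper analytic
subset. In (a) and (b) no constant rank assumption is made in the degrees above
$r$. Parts (a)--(c) follow at once from lemma \ref{lem:alg} and proposition
\ref{prop:ext} below. Part (d) is proved in section \ref{s3}.

For a commutative $g$-invariant multiplication with unit $e$, write $C_x=x\circ$
and
\begin{equation}\label{eq:R}
R(x,y,u,v)=g([C_x,C_y]u,v)=g(y\circ u,x\circ v)-g(x\circ u,y\circ v).
\end{equation}
Associativity means $R=0$. The tensor $R$ is antisymmetric in $(x,y)$ and in
$(u,v)$, it is symmetric under exchange of these two pairs, and it vanishes if one
argument is $e$. If the multiplication has a potential, then $\paa_xC_y=\paa_yC_x$
for $x,y\in H$, and therefore
\begin{equation}\label{eq:Bianchi}
\paa_\eps[C_x,C_y]+\paa_x[C_y,C_\eps]+\paa_y[C_\eps,C_x]=0,\qquad x,y,\eps\in H .
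\end{equation}
This is the three symbols identity of Kresch \cite{Kr}.

\begin{lemma}\label{lem:two}
Let $\Lambda$ be a commutative $\OO$-algebra, and consider a commutative
$g$-invariant multiplication on $\Lambda\otimes H$ with unit $e$. Suppose that the
operators $C_i=e_i\circ$ commute, and that $P(C)=C_{u_P}$ for all $P\in\OO[\xi]$,
where $u_P=P(C)e$. Then $R$ vanishes whenever two of its arguments have the form
$u_P$ and $u_Q$.
\end{lemma}

\begin{proof}
We have $[C_{u_P},C_{u_Q}]=[P(C),Q(C)]=0$, and
\[
[C_{u_P},C_y]u_Q=P(C)C_{u_Q}y-C_yu_{PQ}=P(C)Q(C)y-C_{u_{PQ}}y=0 .
\]
The symmetries of $R$ reduce all other positions to these two.
\end{proof}

The lemma will be combined with the following count.
\begin{equation}\label{eq:count}
\text{Among four positive integers with sum $\leq3r+3$, at least two are $\leq r$.}
\end{equation}

\begin{lemma}\label{lem:alg}
Parts {\rm(a)}, {\rm(b)} and {\rm(c)} of theorem \ref{thm:main} hold with
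compatible algebras in place of Frobenius extensions.
\end{lemma}

\begin{proof}
In a compatible algebra $\bar P\circ=P(C)$. So faithfulness is necessary, in any
weight, and the symmetric form $c(x,y,v)=g(x\circ y,v)$ satisfies
\begin{equation}\label{eq:c}
c(\bar P,y,v)=g(P(C)y,v)\quad\text{for all }P .
\end{equation}
Conversely, let $w\leq3r+3$, and let $c$ be a symmetric trilinear form with
\eqref{eq:c} which vanishes unless the degrees of its arguments add up to $w$. It
defines a graded commutative $g$-invariant multiplication with unit $e$ and
$\bar P\circ=P(C)$. On homogeneous arguments $R$ vanishes unless the degrees are
positive and add up to $w$. So $R=0$ by \eqref{eq:count} and lemma \ref{lem:two},
and we have a compatible algebra.

It remains to find the forms $c$ when $\V$ is faithful. Formula \eqref{eq:c} and
symmetry prescribe $c$ on each triple with an entry of the form $\bar P$. The
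prescribed value does not depend on $P$, by faithfulness. It does not depend on the
entry used, since on $(\bar P,\bar Q,v)$ both choices give $g(\overline{PQ},v)$. In
this way $c$ is well defined and trilinear in every triple of degrees with an entry
$\leq r$.

For $w\leq3r+2$ this covers all triples with sum $w$, which proves (b). For
$w=3r+3$ only $(r+1,r+1,r+1)$ is left, and there $c$ can be any $\kappa$ with
\eqref{eq:kappa}. Two such $\kappa$ differ by a cubic form on $\mathcal Q$. If
$\mathcal Q$ is free, lift it to a direct summand of $\HH^{r+1}$. Then one solution
is obtained by setting $\kappa=0$ on triples from this summand. This proves (c).

For (a) we show that $w\leq 2r+3$ implies faithfulness; note that $2r+3\leq3r+2$.
Let $P$ be homogeneous of degree $k$ with $\bar P=0$. If $k\leq1$, then $P=0$ by the
CY-condition. If $k\geq2$, take homogeneous $y,v$ whose degrees add up to
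$w-k\leq2r+1$. One of them has the form $\bar Q$, and $P(C)\bar Q=Q(C)\bar P=0$. As
$P(C)$ is selfadjoint, $g(P(C)y,v)=0$. Hence $P(C)=0$.
\end{proof}

The next proposition is the central step. In \cite[Lemma 2.9]{HM} every
multiplication operator is constructed as a polynomial in the $C_i$. Here only some
of them are polynomials, and we must show that the relations among the $C_i$
survive away from $B$.

\begin{proposition}\label{prop:ext}
Let $\V$ be $r$-generated with $w\leq3r+3$. Then every compatible algebra is the
restriction of exactly one Frobenius extension.
\end{proposition}

\begin{proof}
Let $\mm\subset\OO[s]$ be the ideal generated by the $s_a$. For $l=1,2,\dots$ we
construct $\Psi\in\OO[s]$ of weight $w-3$ such that the multiplication defined by
\eqref{eq:Phi} restricts to the given algebra and has $R\equiv0\bmod\mm^l$. The
function $R(e_\alpha,e_\beta,e_\gamma,e_\delta)$ has weight
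$w-p_\alpha-p_\beta-p_\gamma-p_\delta$. So $R=0$ once $l>w$, and there is no
question of convergence.

\smallskip\noindent
{\bf Step 1: the case $l=1$.}
Let $c_{\alpha\beta\gamma}=g(e_\alpha\circ e_\beta,e_\gamma)\in\OO$ come from the
given algebra. Indices $i,j$ have degree $1$, and indices $a,b,d$ have degree
$\geq2$. Since $\paa_iC_j=\paa_jC_i$, there are $A_{\alpha\beta}\in\OO$ with
$\paa_iA_{\alpha\beta}=c_{i\alpha\beta}$. Since $c$ is symmetric, there are
$\Psi_a,\Psi_*\in\OO$ with $\paa_i\Psi_a=A_{ia}$ and $\paa_i\paa_j\Psi_*=A_{ij}$. We
normalize each primitive to vanish at $0$. Then
\[
\Psi=\Psi_*+\sum_a\Psi_as_a+\frac12\sum_{a,b}A_{ab}s_as_b
+\frac16\sum_{a,b,d}c_{abd}s_as_bs_d
\]
has weight $w-3$ and has the required third derivatives along $B$.

\smallskip\noindent
{\bf Step 2: the error terms.}
Suppose that $R\equiv0\bmod\mm^l$ with $l\geq1$. In steps 2--4 we compute modulo
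$\mm^{l+1}$, and $C_i$ denotes $e_i\circ$ on $M$. For $f\in\mm^l$ put
\[
[f](\eps_1,\dots,\eps_l)=\paa_{\eps_1}\cdots\paa_{\eps_l}f|_B,\qquad\eps_k\in H,
\]
and extend this $\OO$-multilinearly to $\HH$. The form $[f]$ is symmetric, it
determines $f$ modulo $\mm^{l+1}$, and it vanishes if some $\eps_k$ has degree
$\leq1$. Write $\eps=(\eps_1,\eps')=(\eps_1,\dots,\eps_l)$ and
$\rho(x,y,u,v;\eps)=[R(x,y,u,v)](\eps)$.

Take $x=e_i$ in \eqref{eq:Bianchi}, differentiate $l-1$ times and restrict to $B$.
The middle term drops out, and we get
\begin{equation}\label{eq:swap}
\rho(e_i,y,u,v;\eps_1,\eps')=\rho(e_i,\eps_1,u,v;y,\eps').
\end{equation}
For $y=e_j$ the right side is zero. So the $C_i$ commute, as in
\cite[Lemma 1]{Kr}. For $P\in\OO[\xi]$ we can therefore define
\[
u_P=P(C)e,\qquad D(P)=P(C)-C_{u_P}.
\]
Then $u_P|_B=\bar P$. The operator $D(P)$ is selfadjoint and $\OO$-linear in $P$,
and it is zero if $\deg P\leq1$. It vanishes modulo $\mm^l$, because the
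multiplication is associative modulo $\mm^l$. Put
\[
\delta(P;y,v,\eps)=[g(D(P)y,v)](\eps).
\]

We claim that $\delta(P;\dots)$ is symmetric in its $l+2$ arguments from $\HH$, and
that
\begin{equation}\label{eq:PQ}
\delta(P;\bar Q,\dots)=\delta(Q;\bar P,\dots).
\end{equation}
Equation \eqref{eq:PQ} holds because $D(P)u_Q=u_{PQ}-u_P\circ u_Q$ is symmetric in
$P$ and $Q$. Next, $u_{\xi_iP}=C_iu_P$ gives $D(\xi_iP)y=C_iD(P)y+[C_i,C_y]u_P$.
Hence
\[
\delta(\xi_iP;y,v,\eps)=\delta(P;y,C_i|_B\,v,\eps)+\rho(e_i,y,\bar P,v;\eps).
\]
By \eqref{eq:swap} and induction on $\deg P$, the form $\delta(P;y,v,\eps)$ is
symmetric in $y$ and $\eps_1$. It is also symmetric in $y,v$ and in the $\eps_k$.
This proves the claim.

It follows that $\delta(P;\dots)$ vanishes if any argument has degree $\leq1$.
Taking the weights into account, we find for homogeneous $P,y_1,\dots,y_{l+2}$ of
degrees $q_0,\dots,q_{l+2}$ that $\delta(P;y_1,\dots,y_{l+2})=0$ unless
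\begin{equation}\label{eq:deg}
q_k\geq2\ \text{ for all }k\qquad\text{and}\qquad\sum_{k=0}^{l+2}(q_k-1)=w-3 .
\end{equation}

\smallskip\noindent
{\bf Step 3: the correction.}
We construct a symmetric $\OO$-multilinear form $\varphi$ in $l+3$ arguments with
\begin{equation}\label{eq:phi}
\varphi(\bar P,y_1,\dots,y_{l+2})=\delta(P;y_1,\dots,y_{l+2})\quad\text{for all }P .
\end{equation}
Let $y_0,\dots,y_{l+2}$ be homogeneous of degrees $q_k$. If \eqref{eq:deg} fails,
put $\varphi=0$. Suppose that \eqref{eq:deg} holds. There are at least four
entries, so three entries of degree $>r$ would force $\sum(q_k-1)\geq3r+1>w-3$.
Thus at least two entries have degree $\leq r$.

To each pair $(k,P)$ with $P$ homogeneous of degree $q_k$ and $\bar P=y_k$, attach
the value of $\delta(P;\dots)$ on the remaining entries. Two pairs with different
$k$ give the same value, by \eqref{eq:PQ}. Pairs exist for at least two indices $k$,
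so all pairs give the same value. We define $\varphi(y_0,\dots,y_{l+2})$ to be this
value. The form $\varphi$ is symmetric and satisfies \eqref{eq:phi}. It is linear in
each entry, as one sees by using a pair which belongs to another entry.

\smallskip\noindent
{\bf Step 4: the induction step.}
Add to $\Psi$ the polynomial $\psi=\varphi(\mathbf s,\dots,\mathbf s)/(l+3)!$, where
$\mathbf s=\sum s_ae_a$. It has weight $w-3$ and lies in $\mm^{l+3}$. So the
multiplication is unchanged modulo $\mm^l$, and the $C_i$ and $u_P$ are unchanged
modulo $\mm^{l+1}$. We have
$[\paa_x\paa_y\paa_v\psi](\eps)=\varphi(x,y,v,\eps)$. By \eqref{eq:phi}, the new
multiplication satisfies $D(P)=0$ for all $P$.

Lemma \ref{lem:two} with $\Lambda=\OO[s]/\mm^{l+1}$ shows that the new $\rho$
vanishes if two of its first four arguments have the form $\bar P,\bar Q$. It also
vanishes if one of these four has degree $0$, or if their degrees add up to more
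than $w$. By \eqref{eq:count} no case is left. So $R\equiv0\bmod\mm^{l+1}$, and
existence is proved.

\smallskip\noindent
{\bf Step 5: uniqueness.}
Suppose that two Frobenius extensions restrict to the same algebra. In the
difference of their potentials, the terms of degree $\leq3$ in $s$ then form a
polynomial of degree $\leq2$ in $(t,s)$, which we discard. If anything remains, let
$\psi=\varphi(\mathbf s,\dots,\mathbf s)/(l+3)!$ be the part of lowest degree in
$s$, with $l\geq1$ and $\varphi$ symmetric. The operators $C_i$ of the two
extensions agree modulo $\mm^{l+1}$, and $P(C)=C_{u_P}$ holds in both. Subtracting
gives $\varphi(\bar P,\dots)=0$ for all $P$. Every tuple with \eqref{eq:deg} has an
entry of the form $\bar P$. So $\psi=0$, a contradiction.
\end{proof}

\section{Lattices and the canonical F-manifold}\label{s3}

This section proves theorem \ref{thm:main} (d). No generation is assumed. The
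passage between lattices and Frobenius manifolds is the standard one of M.~Saito
\cite{Sa}, Sabbah \cite{Sab} and Barannikov \cite{Ba}. The idea of placing the
F-manifold in a classifying space of lattices is taken from \cite[\S3]{HHP}. In
weight $3$ one can use all lattices lying over the period image. In general one has
to specify a submanifold.

\subsection{The classifying space}
Let $\GG$ be the set of vector spaces $L$ with
$z^w\VV_0[z]\subset L\subset\VV_0[z]$. It is a finite union of Grassmannians. The
substitution $a(z)\mapsto a(cz)$ defines a $\C^*$-action on $\GG$, with generating
vector field $\EE$. Put
\[
\langle a,b\rangle=z^{-w}S(a(z),b(-z)),\qquad
L_t=\sum_{p\geq0}z^pF_t^{w-p}\in\GG\quad(t\in B),
\]
where $F_t^\bullet$ has been transported to $\VV_0$ by $\nabla$. Note that
$L_0/zL_0$ is the graded space of $F_0^\bullet$.

\begin{definition}
An \emph{unfolding} of $\V$ is a germ of a submanifold $(N,L_0)\subset\GG$ which
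contains the $L_t$, is tangent to $\EE$, and has the following properties.
\begin{itemize}
\item[(i)] $zL\subset L$ and $\langle L,L\rangle\subset\C[z]$ for $L\in N$.
\item[(ii)] For each holomorphic section $L\mapsto\sigma(L)\in L$ and each vector
field $X$ on $N$, the map $zX(\sigma)$ is again such a section. Thus
$\sigma\mapsto zX(\sigma)$ induces an endomorphism $C_X$ of $L/zL$.
\item[(iii)] $X\mapsto C_X\lambda$ maps $T_{L_0}N$ isomorphically onto the part of
positive degree of $L_0/zL_0$.
\end{itemize}
\end{definition}

This definition involves no opposite filtration, and (iii) does not depend on
$\lambda$. On $\C\times N$, with coordinate $x_0$ on $\C$, we put $C_{\paa_0}=\id$.

\subsection{Unfoldings and Frobenius extensions}

\begin{proposition}\label{prop:unf}
For each $(U_\bullet,\lambda)$ there is a natural bijection between Frobenius
extensions and unfoldings. It identifies $M$ with $\C\times N$ in such a way that
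$e=\paa_0$ and $E=x_0\paa_0-\EE$, and that $\circ$ is the unique multiplication with
$C_{X\circ X'}=C_XC_{X'}$.
\end{proposition}

Theorem \ref{thm:main} (d) is an immediate consequence.

\begin{proof}
Identify $H[z^{\pm1}]$ with $\VV_0[z^{\pm1}]$ by the $\C[z^{\pm1}]$-linear map
$\iota$ which sends $h\in H^p$ to $z^ph$. Then $L_0$ becomes $H[z]$, and by
\eqref{eq:g} the pairing becomes $g(a(z),b(-z))$. Put $\UU=z^{-1}H[z^{-1}]$. The
$L\in\GG$ which are complementary to $\UU$ form a $\C^*$-invariant open set
$\GG^\circ\ni L_0$. For $L\in\GG^\circ$ and $h\in H$, let $Y^Lh$ be the unique element
of $L\cap(h+\UU)$. This defines a polynomial $Y^L=\id+Y^L_1z^{-1}+\cdots$ in $z^{-1}$
which depends holomorphically on $L$, and $L\cap z\UU=Y^LH$.

\smallskip\noindent
{\bf From an extension to an unfolding.}
On $B\times H^{\geq2}$ the form $\Omega=\sum_{\alpha\neq0}(e_\alpha\circ)\,dx_\alpha$
satisfies $d\Omega=0=\Omega\wedge\Omega$. So we can solve $dY_k=Y_{k-1}\Omega$ with
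$Y_0=\id$ and $Y_k(0)=0$ for $k\geq1$. By induction, the block $H^p\to H^q$ of $Y_k$
has weight $q-p-k$, and it vanishes if this number is negative. Thus
$Y(x,z)=\sum Y_k(x)z^{-k}$ is a finite sum, and
\begin{equation}\label{eq:Y}
z\,dY=Y\Omega,\qquad Y(0,z)=\id .
\end{equation}
Put $L_x=Y(x,z)H[z]$.

Let $z\cdot x$ denote the scaling of $x$ with the weights. The homogeneity of the
blocks says that $\iota Y(x,z)\iota^{-1}=Y(z\cdot x,1)$. This is a unipotent
automorphism of $\VV_0[z]$. Hence $L_x\in\GG$, and $x\mapsto L_x$ is
$\C^*$-equivariant. For $t\in B$ the matrix $Y(t,1)$ is the parallel transport of
$\nabla$ to $\VV_0$, so $L_t$ has its earlier meaning. Note that $Y|_B$ is defined by
$(\V,U_\bullet,\lambda)$ alone, whether or not an extension exists.

Since $\Omega$ is selfadjoint, \eqref{eq:Y} gives $Y(x,z)Y(x,-z)^*=\id$. This
implies (i). It also gives $Y\UU=\UU$, so $L_x\in\GG^\circ$ and $Y^{L_x}=Y(x,z)$. As
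$Y_1e=x$, the map $x\mapsto L_x$ has a holomorphic left inverse and is an embedding.
Let $N$ be its image. Equation \eqref{eq:Y} gives (ii), and it shows that $C_X$
equals $X\circ$ in the frame $YH$ of $L/zL$. This proves (iii) and the statements
about $e$, $E$ and $\circ$.

\smallskip\noindent
{\bf From an unfolding to an extension.}
We may assume $N\subset\GG^\circ$. Write $Y=Y^L$ for $L\in N$. By (i),
$\langle Yh,Yh'\rangle$ lies in $\C[z]$. It also lies in $g(h,h')+z^{-1}\C[z^{-1}]$,
so it equals $g(h,h')$. Hence $Y_1$ is selfadjoint and $Y$ is invertible over
$\C[z^{-1}]$. The subspace $YH[z]$ of $L$ is then complementary to $Y\UU=\UU$, so
$L=YH[z]$.

By (ii), $zX(Yh)$ lies in $L\cap z\UU=YH$. Comparing constant terms gives
$z\,dY=Y\,dY_1$. Therefore $dY_1\wedge dY_1=0$, and $C_X=X(Y_1)$ in the frame $YH$.
The element $c\in\C^*$ acts on $z^kH^p\subset H[z^{\pm1}]$ by $c^{k+p}$. So the block
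$H^p\to H^q$ of $Y_1$ is an eigenfunction of $\EE$ with eigenvalue $q-p-1$.

The map $x=Y_1e$ has values in $H^{\geq1}$, because $L\subset\VV_0[z]$. By (iii) it is
a coordinate system on $N$, and $\EE=\sum_{\alpha\neq0}(p_\alpha-1)x_\alpha\paa_\alpha$.
Put $C_\alpha=\paa_\alpha Y_1$ for $\alpha\neq0$, and $C_0=\id$. These operators are
selfadjoint, they commute, and they satisfy $C_\alpha e=e_\alpha$ and
$\paa_\alpha C_\beta=\paa_\beta C_\alpha$. So $e_\alpha\circ e_\beta=C_\alpha C_\beta e$
defines a Frobenius manifold with Euler field $E$. At the points $L_t$ the matrix $Y$
is the matrix $Y(t,z)$ from the first part. Hence $x=t$ and $e_i\circ=C_i$ there, and
we have a Frobenius extension.

In both constructions \eqref{eq:Y} holds and $L=YH[z]$. So they are inverse to each
other.
\end{proof}

\begin{corollary}
Let $\V$ be a variation of weight $w\leq3r+2$ on an arbitrary complex manifold $B$.
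Suppose that its germ at each point is $r$-generated and faithful; the second
condition is automatic if $w\leq2r+3$. Then there is a canonical holomorphic fiber
bundle $N\to B$, with affine spaces as fibers, and a canonical F-manifold structure
on $\C\times N$, which underlies all the local Frobenius extensions.
\end{corollary}

\begin{proof}
Over a small open set $B'\subset B$, the proof above embeds $B'\times H^{\geq2}$
equivariantly in $\GG$. The projection to $B'$ is $L\mapsto\lim_{c\to0}c\cdot L$. For
each $t\in B'$ the germ of the image at $L_t$ is an unfolding of the germ of $\V$ at
$t$. It is unique by theorem \ref{thm:main} (b) and proposition \ref{prop:unf}, and
it determines the whole fiber over $t$ through the $\C^*$-action. So parallel
transport identifies the local pieces on overlaps. It respects $e$, $E$ and $\circ$
by their description in proposition \ref{prop:unf}.
\end{proof}

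\section{Optimality of the bounds}\label{s4}

In the last two sections $r\geq1$ is fixed and $m=r+1$. All examples come from the
familiar passage from an algebra $K$ to the Frobenius algebra $K\oplus K^*$.

\subsection{Doubling}
Let $K=\bigoplus_{p=0}^{w-m}K^p$ be a graded vector space with $K^0=\C e$. Let $B$ be
a neighborhood of $0$ in $K^1$, and let $e_i$ be a basis of $K^1$. Suppose that
$C_i(t)$ are commuting endomorphisms of $K$ of degree one with $C_ie=e_i$ and
$\paa_iC_j=\paa_jC_i$, which generate $K^{\leq r}$ from $e$.

Put $H=K\oplus K^*$, with $(K^p)^*$ in degree $w-p\geq m$. Let $g$ be the symmetric
duality pairing, and let $C_i$ act on $K^*$ by its transpose. On the trivial bundle
with fiber $H$ define $S$ by \eqref{eq:g}, and put
\[
\nabla=d+\sum C_i\,dt_i,\qquad F^{w-p}=H^{\leq p},\qquad U_{w-p}=H^{\geq p},
\qquad\lambda=e .
\]
This is an $r$-generated variation $\V(K)$ of weight $w$ with an opposite filtration.

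\begin{lemma}\label{lem:double}
{\rm(a)} The germ $\V(K)$ underlies a real variation of polarized Hodge structures.

{\rm(b)} Let $\Theta:K^0\times B\times K^{\geq2}\to K$ be a holomorphic map whose
component in $K^p$ has weight $p-2$. Suppose that the product
$x\cdot y=\paa_x\paa_y\Theta$ has unit $e$ and satisfies $e_i\cdot{}=C_i$ along $B$.
Put $\Phi(x,\eta)=\eta(\Theta(x))$ for $\eta\in K^*$. If the product is associative
along $B$, then $\Phi$ defines a compatible algebra for $\V(K)$. If it is associative
everywhere, then $\Phi$ defines a Frobenius extension.
\end{lemma}

\begin{proof}
(a) Let $\tau$ be the antilinear involution of $H$ which exchanges a homogeneous
basis of $K$ with its dual basis. Then $\bar v=(\sqrt{-1})^w\tau(v)$ is a real
structure on $\VV_0=H$ for which $S$ is real. It maps $H^p$ to $H^{w-p}$, and for
$0\neq v\in H^{w-p}$ we have $(\sqrt{-1})^{2p-w}S(v,\bar v)=g(v,\tau v)>0$. So
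$F_0^\bullet$ is a polarized Hodge structure. Extend the real structure flatly. The
Hodge decomposition and the positivity persist near $0$.

(b) The unit, the weights and the condition along $B$ are immediate. As $\Phi$ is
linear in $\eta$, we have $K\circ K^*\subset K^*$ and $K^*\circ K^*=0$. So by
\eqref{eq:R}, $R$ vanishes if two arguments lie in $K^*$. For $x,y,u\in K$ and
$\zeta\in K^*$,
\[
R(x,y,u,\zeta)=\zeta\big(x\cdot(y\cdot u)-y\cdot(x\cdot u)\big).
\]
With four arguments in $K$, the function $R$ is linear in $\eta$ and so vanishes
along $B$. This gives the first statement. By \eqref{eq:Bianchi}, its derivative in a
direction $\zeta\in K^*$ is a sum of derivatives of components of $R$ which have
$\zeta$ as an argument. This gives the second statement.
\end{proof}

\subsection{Two families of examples}

\begin{theorem}\label{thm:sharp}
Let $r\geq1$.
\begin{itemize}
\item[(a)] For every $w\geq2r+4$ there is an $r$-generated polarized variation of
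weight $w$ which is not faithful, and so has no Frobenius extension.
\item[(b)] For every $w\geq3r+3$ there is an $r$-generated polarized variation of
weight $w$ with two Frobenius extensions whose F-manifolds are not isomorphic.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $K$ have the basis $e,e_1,u_0,u_1,u_2$, of degrees $0,1,m,m+1,m+2$. Note that
$m+2\leq w-m$. Let $C_1$ act by $e\mapsto e_1\mapsto0$ and
$u_0\mapsto u_1\mapsto u_2\mapsto0$. Then $C_1^2e=0$ and $C_1^2\neq0$.

(b) Let $K$ have the basis $e,e_1,u,v$, of degrees $0,1,m,2m$. Note that
$2m\leq w-m$. For $\eps\in\{0,1\}$ give $K$ the algebra structure with unit $e$ in
which $u\cdot u=\eps v$ and all other products of $e_1,u,v$ vanish. Apply lemma
\ref{lem:double} (b) to $\Theta(x)=\frac12x\cdot x$. The operator $C_1=e_1\cdot{}$ does
not depend on $\eps$. So we get two Frobenius extensions of the same variation, both
with constant multiplication. For $\eps=0$ the cube of the maximal ideal of the
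tangent algebra is zero. For $\eps=1$ it is not, since $g(u\circ u\circ v^*,e)=1$.
\end{proof}

\begin{remark}
(i) For $w=6$ and $r=1$ there is an example of geometric origin in (a). Let $W_1,W_2$
be the pullbacks of the first cohomology of the universal elliptic curve to a product
of two upper half planes. Then $(W_1\otimes\Sym^5W_2)\oplus(\Sym^2W_1)(-2)$ satisfies
the CY-condition, and again $C_1^2e=0$ and $C_1^2\neq0$.

(ii) In theorem \ref{thm:main} (c), faithfulness does not suffice if $\mathcal Q$ is
not free. Take $w=3m$ and $n=1$. Let $K$ have a basis $h_0=e,h_1,\dots,h_m$ of degrees
$0,\dots,m$ and $u_0,\dots,u_m$ of degrees $m,\dots,2m$. Let $C_1$ shift both chains
by one step, except that $C_1h_{m-1}=t_1h_m$. Then $\V(K)$ is faithful, but
\eqref{eq:kappa} would require $t_1\,\kappa(h_m,u_0,u_m^*)=1$.
\end{remark}

\section{Linear differential equations and the range $w\geq3r+4$}\label{s5}

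A \emph{linear system} will mean a finite system of linear partial differential
equations, possibly inhomogeneous, with coefficients in $\C\{t_1,\dots,t_d\}$. It is
\emph{solvable} if it has a solution in this ring.

\begin{theorem}\label{thm:univ}
Let $r\geq1$ and $w\geq3r+4$. For every linear system $\Sigma$ there is an
$r$-generated polarized variation of weight $w$ with the following properties.
\begin{itemize}
\item[(a)] It has a compatible algebra. In particular it is faithful.
\item[(b)] It has a Frobenius extension if and only if $\Sigma$ is solvable. The same
equivalence holds with formal power series on both sides.
\item[(c)] If $\Sigma$ has coefficients in $\Q[t]$, then the $C_i$ are matrices of
polynomials over $\Q$, which can be computed from $\Sigma$.
\end{itemize}
\end{theorem}

In particular, proposition \ref{prop:ext} fails for every $w\geq3r+4$.

\subsection{A normal form for linear systems}
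We add one variable $t_0$, and $i,j,k$ now run through $0,\dots,d$. For tuples of
functions $f=(f_\mu)$ and $G=(G_\mu)$ define the symmetric matrix
\[
\mathcal L_f(G)_{ij}=\sum_\mu\big(\paa_i(G_\mu\paa_jf_\mu)+\paa_j(G_\mu\paa_if_\mu)
-G_\mu\paa_i\paa_jf_\mu\big).
\]

\begin{lemma}\label{lem:normal}
For every linear system $\Sigma$ there are finitely many tuples $f_a=(f_{a\mu})$ of
elements of $\C\{t_0,\dots,t_d\}$ such that $\Sigma$ is solvable if and only if
\begin{equation}\label{eq:system}
G_0=1,\qquad\mathcal L_{f_a}(G)=0\quad\text{for all }a
\end{equation}
is solvable. The same holds for formal solutions. If $\Sigma$ has coefficients in
$\Q[t]$, the $f_{a\mu}$ are computable polynomials over $\Q$.
\end{lemma}

\begin{proof}
Use $G_0=1$ for the inhomogeneous terms, and introduce the derivatives which occur as
new unknowns. Then $\Sigma$ consists of equations $\sum q_\mu G_\mu=0$, with $q_\mu$
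independent of $t_0$, and of equations $G_\nu=\paa_kG_\mu$ with $k\geq1$.

We first replace these by equations of the form
\begin{equation}\label{eq:elem}
\sum_\mu\big(2h_\mu\,\paa_kG_\mu+(\paa_kh_\mu)\,G_\mu\big)=0,
\end{equation}
where $k$ and the functions $h_\mu$ depend on the equation. With a new unknown $G'$,
the equation $G_\nu=\paa_kG_\mu$ is equivalent to the pair
\[
G_\mu=2G'+2t_kG_\nu,\qquad 2\paa_kG'+2t_k\paa_kG_\nu+G_\nu=0 .
\]
The first of these is of the type $\sum q_\mu G_\mu=0$, and the second has the form
\eqref{eq:elem}. Next we impose $\paa_0G_\mu=0$ on all unknowns introduced so far.
This also has the form \eqref{eq:elem}. After that, $\sum q_\mu G_\mu=0$ is equivalent
to \eqref{eq:elem} with $k=0$ and $h_\mu=t_0q_\mu$.

Now consider one equation \eqref{eq:elem}, and choose $f_\mu$ with
$\paa_kf_\mu=h_\mu$. The equation becomes $\mathcal L_f(G)_{kk}=0$. We absorb the
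other entries of this matrix by new unknowns which occur in no other equation. For
$i\neq k$ add an unknown whose component of $f$ is $t_i$. For each quadratic monomial
$q$ in the $t_i$ with $i\neq k$, add an unknown $Z_q$ whose component of $f$ is $q$.
Together they contribute
\[
\paa_iW_j+\paa_jW_i-\sum_qZ_q\,\paa_i\paa_jq
\]
to the entry $(i,j)$. Here $W_k=0$, while the $W_j$ with $j\neq k$ and the $Z_q$ can be
prescribed freely. The contribution to $(k,k)$ is zero. The contribution to $(k,j)$ is
$\paa_kW_j$, so these entries can be cancelled by integration in $t_k$. The remaining
entries can then be cancelled by the $Z_q$. So the enlarged equation
$\mathcal L_f(G)=0$ is solvable for the new unknowns exactly when \eqref{eq:elem}
holds.

All steps apply to formal series too, and they are effective for polynomials over $\Q$.
\end{proof}

\subsection{The variation}
Let $f_{a\mu}$ be as in lemma \ref{lem:normal}. Let $K$ be the graded space with the
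following linear coordinates besides $x_0$.
\[
\begin{array}{c|c|c|c|c|c|c|c}
\text{coordinate}&t_j&\sigma_p\ (1\leq p\leq m)&u_a&y_\mu&
\beta_p\ (0\leq p\leq m+1)&b_j&c_j\\ \hline
\text{degree}&1&p&m&m+1&m+p&m+1&2m
\end{array}
\]
The top degree is $2m+1\leq w-m$. The base $B$ has the coordinates $t_j$ and
$\sigma_1$. We write $\paa_j$ for $\paa_{t_j}$. Embed the algebra
$A=\C[\sigma,\beta]/(\sigma^{m+2},\beta^2)$ in $K$ by
\[
1=e,\qquad\sigma^p=\paa_{\sigma_p}\ (1\leq p\leq m),\qquad\sigma^{m+1}=\paa_{y_0},
\qquad\sigma^p\beta=\paa_{\beta_p}.
\]
Let $C_\sigma$ be multiplication by $\sigma$ on $A$ and zero on the other basis
vectors. Define $C_j$ by
\begin{equation}\label{eq:Cj}
e\mapsto\paa_j,\qquad\paa_{u_a}\mapsto\sum_\mu(\paa_jf_{a\mu})\,\paa_{y_\mu},\qquad
\beta\mapsto\paa_{b_j},\qquad\paa_{c_j}\mapsto\paa_{\beta_{m+1}},
\end{equation}
and by zero on the other basis vectors. All products of two of these operators vanish,
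except $C_\sigma^2$. So they commute. The other assumptions of section \ref{s4} are
clear. We obtain an $r$-generated polarized variation $\V(K)$ of weight $w$, and it
satisfies theorem \ref{thm:univ} (c).

\begin{proof}[Proof of theorem \ref{thm:univ} {\rm(a)} and {\rm(b)}]
For a tuple $G$ put $X_{aj}=\sum_\mu G_\mu\paa_jf_{a\mu}$.

\smallskip\noindent
{\bf An extension gives a solution.}
Let $\gamma\in K^*\subset H$ be the linear form $\beta_{m+1}$. Given a Frobenius
extension, put $G_\mu=g(\paa_{y_\mu}\circ\beta,\gamma)|_B$. Since
$\paa_{y_0}=C_\sigma^{m+1}e$, we have $G_0=g(C_\sigma^{m+1}\beta,\gamma)=1$.

Write $u=\paa_{u_a}$. Along $B$ we have $\paa_i\circ\paa_j=0$ and
$g(\paa_j\circ u\circ\beta,\gamma)=X_{aj}$. By \eqref{eq:Cj}, the vectors
$\paa_i\circ\beta$ and $\paa_j\circ\gamma$ are constant along $B$. Differentiate the
identity
\[
g(\paa_i\circ\paa_j,\beta\circ\gamma)=g(\paa_i\circ\beta,\paa_j\circ\gamma)
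\]
with respect to $u_a$, use $\paa_{u_a}C_i=\paa_iC_u$, and restrict to $B$. The result is
\[
\sum_\mu G_\mu\paa_i\paa_jf_{a\mu}
=\paa_i\,g(u\circ\beta,\paa_j\circ\gamma)+\paa_j\,g(\paa_i\circ\beta,u\circ\gamma)
=\paa_iX_{aj}+\paa_jX_{ai}.
\]
So $G|_{\sigma_1=0}$ solves \eqref{eq:system}.

\smallskip\noindent
{\bf A solution gives an extension.}
Let $G(t)$ be any tuple with $G_0=1$. We define
\[
\Theta=\tfrac12x_0^2e+x_0x'+\Theta_1+\Theta_2+\Theta_3,
\]
where $x'$ is the component of $x\in K$ of positive degree. Put
$\Theta_3=\beta_0y_0\,\paa_{\beta_{m+1}}$. Define $\Theta_1$ by requiring that
$\Theta_1+\Theta_3$ is half the square, in $A$, of the component of $x'$ in $A$. Define
$\Theta_2$ by requiring that $T=\Theta_2+\Theta_3$ has the following nonzero components:
\begin{gather*}
T^{y_\mu}=\sum_af_{a\mu}u_a,\qquad T^{b_j}=t_j\beta_0,\qquad
T^{c_j}=\beta_0\sum_aX_{aj}u_a,\\
T^{\beta_{m+1}}=\sum_jt_jc_j+\beta_0\sum_\mu G_\mu y_\mu+\sum_{a,j}X_{aj}u_ab_j .
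\end{gather*}
Then $\Theta$ has the weights and the unit required in lemma \ref{lem:double} (b), and
it induces the operators $C_\sigma$ and $C_j$ along $B$. We must test whether
$x\cdot(y\cdot v)$ is symmetric in $x$ and $y$, for $x,y,v$ of positive degree.

The map $\Theta_1$ depends only on $\sigma_1,\dots,\sigma_m,\beta_0,\dots,\beta_m$, and
$\Theta_2$ has no component in these directions. The map $\Theta_2$ depends only on
$t,u,b,c,\beta_0$ and the $y_\mu$ with $\mu\neq0$, and $\Theta_1$ has no component in
these directions. None of $\Theta_1,\Theta_2,\Theta_3$ depends on $\beta_{m+1}$. Hence
$x\cdot(y\cdot v)$ is the sum of the corresponding expressions for $\Theta_1+\Theta_3$
and for $T$. The first is symmetric because $A$ is commutative and associative. The
second has only a $\beta_{m+1}$-component. It is symmetric in $x,y$ if and only if the
one-form
\[
\omega_v=\beta_0\sum_\mu G_\mu\,d(\paa_vT^{y_\mu})
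+\sum_{a,j}X_{aj}u_a\,d(\paa_vT^{b_j})-\sum_j(\paa_vT^{c_j})\,dt_j
\]
is closed. Indeed,
$d\omega_v=\sum_\alpha d(\paa_\alpha T^{\beta_{m+1}})\wedge d(\paa_vT^\alpha)$, where
$\alpha$ runs through the $y_\mu,b_j,c_j$.

For $v=\paa_{u_a}$ the first and third terms of $\omega_v$ cancel, and the second is
zero. For $v=\paa_{\beta_0}$ the second and third terms cancel, and the first is zero.
For $v=\paa_i$ we find
\[
\omega_v=d\Big(\beta_0\sum_au_aX_{ai}\Big)
-\beta_0\sum_{a,j}u_a\,\mathcal L_{f_a}(G)_{ij}\,dt_j .
\]
For all other basis vectors $\omega_v=0$.

So for any $G$ with $G_0=1$, the forms $d\omega_v$ vanish at the points of $B$, where
$\beta_0=u_a=0$. If $G$ solves \eqref{eq:system}, they vanish everywhere. Lemma
\ref{lem:double} (b) now gives (a) and completes the proof of (b). Both directions work
without change for formal series.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:undec}
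Fix $r\geq1$ and $w\geq3r+4$, and consider $r$-generated polarized variations of weight
$w$ which have a compatible algebra.
\begin{itemize}
\item[(a)] Some of them have a formal Frobenius extension but no holomorphic one.
\item[(b)] No algorithm decides, for such a variation given by matrices $C_i$ of
polynomials over $\Q$, whether it has a Frobenius extension.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Apply theorem \ref{thm:univ} to Euler's equation $t^2u'-u+t=0$. Its only formal
solution $\sum_{k\geq1}(k-1)!\,t^k$ diverges.

(b) We use the reduction of Denef and Lipshitz \cite{DL}. For $P\in\Z[k_1,\dots,k_d]$
consider the equation
\[
(1-t_1)\cdots(1-t_d)\,P(t_1\paa_1,\dots,t_d\paa_d)\,u=1 .
\]
A series $u=\sum u_kt^k$ solves it if and only if $P(k)u_k=1$ for all
$k\in\Z_{\geq0}^d$. So a solution exists exactly when $P$ has no zero in
$\Z_{\geq0}^d$, and it then converges because $|u_k|\leq1$. By the theorem of Davis,
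Putnam, Robinson and Matiyasevich \cite{Ma}, no algorithm decides whether an integer
polynomial has a zero in nonnegative integers. Now apply theorem \ref{thm:univ}.
\end{proof}

For $r=1$, that is, under the hypotheses of \cite{HHP} with only the weight changed,
the outcome is the following. The Frobenius manifolds and their canonical F-manifold
exist for all variations exactly when $w\leq5$. In weight $6$ the extensions are
classified by linear algebra over $\OO$. In each weight $w\geq7$ their existence is
undecidable.

\begin{thebibliography}{HHP}

\bibitem[Ba]{Ba} S. Barannikov, \emph{Quantum periods I. Semi-infinite variations of
Hodge structures}, Internat. Math. Res. Notices (2001), no. 23, 1243--1264.

\bibitem[BK]{BK} S. Barannikov and M. Kontsevich, \emph{Frobenius manifolds and
formality of Lie algebras of polyvector fields}, Internat. Math. Res. Notices (1998),
no. 4, 201--215.

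\bibitem[CF]{CF} E. Cattani and J. Fernandez, \emph{Frobenius modules and Hodge
asymptotics}, Comm. Math. Phys. \textbf{238} (2003), 489--504.

\bibitem[DL]{DL} J. Denef and L. Lipshitz, \emph{Power series solutions of algebraic
differential equations}, Math. Ann. \textbf{267} (1984), 213--238.

\bibitem[FP]{FP} J. Fernandez and G. Pearlstein, \emph{Opposite filtrations,
variations of Hodge structure, and Frobenius modules}, in: Frobenius manifolds,
Aspects Math. E36, Vieweg, 2004; arXiv:math/0301342.

\bibitem[HHP]{HHP} C. Hertling, L. Hoevenaars and H. Posthuma, \emph{Frobenius
manifolds, projective special geometry and Hitchin systems}, arXiv:0905.3304.

\bibitem[HM]{HM} C. Hertling and Yu. Manin, \emph{Unfoldings of meromorphic
connections and a construction of Frobenius manifolds}, in: Frobenius manifolds,
Aspects Math. E36, Vieweg, 2004; arXiv:math/0207089.

\bibitem[KM]{KM} M. Kontsevich and Yu. Manin, \emph{Gromov--Witten classes, quantum
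cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994),
525--562.

\bibitem[Kr]{Kr} A. Kresch, \emph{Associativity relations in quantum cohomology},
Adv. Math. \textbf{142} (1999); arXiv:alg-geom/9703015.

\bibitem[Ma]{Ma} Yu. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[Re]{Re} T. Reichelt, \emph{A construction of Frobenius manifolds with
logarithmic poles and applications}, arXiv:0808.2698.

\bibitem[Sab]{Sab} C. Sabbah, \emph{D\'eformations isomonodromiques et vari\'et\'es de
Frobenius}, EDP Sciences and CNRS \'Editions, 2002.

\bibitem[Sa]{Sa} M. Saito, \emph{On the structure of Brieskorn lattice}, Ann. Inst.
Fourier \textbf{39} (1989), 27--72.

\end{thebibliography}

\end{document}
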